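\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\pf}{\noindent\textbf{Proof:}\\}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Uniqueness of boundary tangent cones for pseudoholomorphic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a positive-$(p,p)$ integral current in an almost complex manifold has a unique tangent cone at every point of a $C^1$ boundary. Dimension, codimension, density and boundary multiplicity are arbitrary. More generally, such a current has a unique tangent cone wherever its boundary has one, however slowly the boundary converges to it. The corresponding statement for area-minimizing currents is false. For boundaries of class $C^{1,\alpha}$ we also obtain a power rate of convergence.
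\end{abstract}

\section{Introduction}

Let $(M^{2n},J)$ be an almost complex manifold with a Hermitian metric, and let $\omega$ be the associated $2$-form. An integral current $T$ in $M$ is given by integration over a rectifiable set, with an orientation $\vec T$ and a positive integer multiplicity, and both $T$ and $\partial T$ are required to have locally finite mass. We write $\|T\|$ for the mass measure and $[\Gamma]$ for the current of integration over $\Gamma$. Our general reference is \cite{fe}.

\begin{defn}
An integral $2p$-current $T$ is called positive-$(p,p)$, or pseudoholomorphic, if $\|T\|$-almost every tangent plane is $J$-invariant and carries the orientation induced by $J$.
\end{defn}

By Wirtinger's inequality this means that $\langle\omega^p/p!,\vec T\rangle=1$ almost everywhere. If $d\omega=0$, such a current minimizes area among homologous currents with the same boundary.

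The classical examples with boundary are due to R.~Harvey and B.~Lawson \cite{hl75}. They showed that, for $p\geq2$, a compact connected oriented maximally complex $C^1$-submanifold of $\C^n$ of dimension $2p-1$ bounds a complex variety. Their boundary regularity theorem leaves out a closed exceptional set. When $J$ is not integrable, the behaviour at exceptional points can be wild even for smooth data. C.~De~Lellis, G.~De~Philippis and J.~Hirsch \cite{ddh} found a pseudoholomorphic curve of infinite topology which is bounded by a smooth embedded circle.

The first step in the study of such points is a blow-up. Take coordinates centered at $x_0\in M$ in which $J(x_0)$ and the metric at $x_0$ are the standard ones of $\C^n$, and let $T_r$ be the push-forward of $T$ under $x\mapsto x/r$. One asks whether $T_r$ converges to a cone as $r\to0$, without passing to a subsequence.

At interior points this is known. It was proved by B.~White \cite{wh} for area-minimizing $2$-currents, by D.~Pumberger and T.~Rivi\`ere \cite{pr} for integral $2$-cycles calibrated by forms which need not be closed, and by C.~Bellettini \cite{be} for positive-$(p,p)$ integral cycles of any dimension. Another proof of the last result is in \cite{cr}.

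Much less is known at the boundary. Consider an area-minimizing current with $\partial T=Q[\Gamma]$. For $Q=1$ uniqueness follows from the regularity theorems of W.~Allard \cite{al} at points of density $\frac12$ and of R.~Hardt and L.~Simon \cite{hasi} in codimension one, and it was proved in \cite{ddhm} at the so-called collapsed points. In dimension two it holds at every point of a $C^{1,\alpha}$ boundary. This is due to J.~Hirsch and M.~Marini \cite{hm} for $Q=1$ and to C.~De~Lellis, S.~Nardulli and S.~Steinbr\"uchel \cite{dns} for general $Q$, and both papers cover almost minimizers. In arbitrary dimension I.~Fleschler \cite{fl} proved uniqueness at the points of least density $Q/2$ of a $C^2$ boundary. None of these results reaches all boundary points in higher dimension and codimension, and none applies to $C^1$ boundaries.

In this paper we settle the boundary problem for pseudoholomorphic currents. We use $J$ only through the position of the tangent planes of $T$. Let $G_p$ be the set of unit $2p$-vectors which represent complex $p$-planes of $\C^n$ with their complex orientation.

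\begin{defn}
An integral $2p$-current $T$ in $B_1\subset\C^n$ is Dini complex at $0$ if there is a nondecreasing function $\sigma\geq0$ with $\int_0^1\sigma(r)\frac{dr}{r}<\infty$ such that
$$
\dist(\vec T(x),G_p)\leq\sigma(|x|)\qquad\text{for $\|T\|$-a.e. }x\ .
$$
\end{defn}

A positive-$(p,p)$ current has this property near any point at which $J$ is Dini continuous. Indeed, if $J_0$ is the standard structure, then $\frac12(I-J_0J)$ conjugates $J$ to $J_0$ and differs from the identity by $O(|J-J_0|)$.

The property also holds for a $2$-current in a Riemannian manifold which is calibrated by a H\"older continuous $2$-form of comass one, closed or not. The planes calibrated at $x_0$ are the complex lines of a subspace $\C^k\subset T_{x_0}M$ (see \cite{hl82}), and we enlarge $T_{x_0}M$ to a complex vector space. The planes calibrated at $x$ lie within a power of $|x|$ of these lines. This was observed in \cite{pr}, and it is a case of the \L ojasiewicz inequality recalled in section \ref{secrate}.

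\begin{defn}\label{defbdry}
We say that $\partial T$ has the tangent cone $S$ at $0$ if
\begin{enumerate}
\item[(i)] $\|\partial T\|(B_r)=O(r^{2p-1})$ as $r\to0$;
\item[(ii)] $\partial T_r\rightharpoonup S$ as $r\to0$;
\item[(iii)] there is a closed real cone $K\ni0$ with $\Haus^{2p-1}(K\cap B_1)<\infty$ such that $\dist(x,K)=o(|x|)$ as $x\to0$ in $\spt\partial T$.
\end{enumerate}
\end{defn}

No rate is required in (ii) or (iii). The conditions hold at every point if $\partial T$ is a finite sum of $C^1$-embedded simplices with integer multiplicities, so corners and self-intersections are allowed. Our main result is the following.

\begin{thm}\label{main}
Let $T$ be an integral $2p$-current which is Dini complex at $0$, and suppose that $\partial T$ has the tangent cone $S$ at $0$. Then there is a positive-$(p,p)$ integral cone $T_\infty$ in $\C^n$ with $\partial T_\infty=S$ such that
$$
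T_r\rightharpoonup T_\infty\quad\text{and}\quad\|T_r\|\rightharpoonup\|T_\infty\|\qquad\text{as }r\to0\ .
$$
In particular the density $\Theta:=\lim_{r\to0}\|T\|(B_r)/(a_pr^{2p})$, where $a_p=\pi^p/p!$, exists and is finite.
\end{thm}

By an \emph{irreducible cone} we mean an irreducible $p$-dimensional analytic subset of $\C^n$ which is invariant under $\C^*$, that is, the cone over an irreducible projective variety. When the boundary is a manifold, $T_\infty$ can be described completely.

\begin{thm}\label{cone}
Let $T$ be Dini complex at $0$ and let $\partial T=Q[\Gamma]$ near $0$, where $Q\geq1$ is an integer and $\Gamma$ is an oriented $C^1$-submanifold through $0$. Then $T_0\Gamma$ lies in a unique complex $p$-plane $P$, and $T$ has a unique tangent cone at $0$. It is a finite sum
$$
T_\infty=Q[H]+\sum_jn_j[V_j]\ ,
$$
where $H$ is the half of $P$ with $\partial[H]=[T_0\Gamma]$, the $V_j$ are irreducible cones and the $n_j$ are positive integers. In particular $\Theta-Q/2$ is a nonnegative integer.
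\end{thm}

Under H\"older conditions the convergence takes place at a power rate, as it does in \cite{hm} and \cite{dns} for surfaces.

\begin{thm}\label{rate}
In theorem \ref{cone} suppose moreover that $\sigma(r)=O(r^\alpha)$ and that $\Gamma$ is of class $C^{1,\alpha}$, for some $\alpha\in(0,1)$. Then there are $C,\gamma>0$ such that for small $r$ and all $C^1$-forms $\psi$ supported in $B_2$
$$
|T_r(\psi)-T_\infty(\psi)|\leq Cr^\gamma\|\psi\|_{C^1}\qquad\text{and}\qquad
\bigg|\frac{\|T\|(B_r)}{a_pr^{2p}}-\Theta\bigg|\leq Cr^\gamma\ .
$$
\end{thm}

To our knowledge, for $p\geq2$ these results are new even when $J$ and $\Gamma$ are smooth. For $\partial T=0$, theorem \ref{main} gives back the theorem of \cite{be}. In section \ref{examples} we show that condition (iii) cannot be omitted, and that an area-minimizing surface in $\R^3$ with $C^1$ boundary can have a continuum of tangent cones. We do not address general area-minimizing currents with smooth boundary.

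The first difficulty in the proof is the boundary term in the usual monotonicity formula. For a $C^1$ boundary it is small on each dyadic annulus, but its size need not be summable. The main term of that formula is the volume of the projection of $T$ to $\mathbf{CP}^{n-1}$, a point of view used in \cite{pr} and \cite{be}. We measure this projection with a degenerate form which vanishes near the directions of the boundary, using weights as in J.-P.~Demailly's generalized Lelong numbers \cite{de}. The boundary term then becomes a difference of averaged winding numbers, and because these are integers it does not accumulate.

The second difficulty is that nothing controls the speed at which $T_r$ moves near the boundary. We show that the part of the blow-up away from the boundary is fixed by certain conserved fluxes. The remaining part is then fixed by a count of degrees.

Section \ref{secmain} contains the proof of theorem \ref{main}. In section \ref{secrest} we deduce theorems \ref{cone} and \ref{rate} and give the two examples.

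\section{Proof of theorem \ref{main}}\label{secmain}

\subsection{Preliminaries}

After restricting $T$ to a suitable small ball we may assume that it is an integral current in $\C^n$ with compact support in $B_1$. We may also assume that $p<n$. From now on $\omega$ is the standard K\"ahler form and $d^c=i(\bar\partial-\partial)$. The letters $c$ and $C$ denote positive constants which do not depend on the radii and may change from line to line.

A holomorphic $p$-chain is a locally finite sum $\sum n_j[V_j]$ with integers $n_j$ and irreducible $p$-dimensional analytic sets $V_j$. We use two classical theorems about a closed, integer multiplicity, locally rectifiable $2p$-current $A$ in an open subset of $\C^n$.
\begin{itemize}
\item (J.~King \cite{ki}) If $\vec A\in G_p$ almost everywhere, then $A$ is a holomorphic chain with positive coefficients.
\item (R.~Harvey and B.~Shiffman \cite{hs}) If $\vec A\in G_p\cup(-G_p)$ almost everywhere and $\Haus^{2p+1}(\spt A)=0$, then $A$ is a holomorphic chain.
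\end{itemize}
An irreducible cone $V$ satisfies $\Haus^{2p}(V\cap B_r)=a_pr^{2p}\deg V$, and two different irreducible cones meet in an $\Haus^{2p}$-null set. Hence a set of finite $\Haus^{2p}$-measure in $B_1$ contains only finitely many irreducible cones.

We call a $2p$-form \emph{nonnegative} if at every point it is nonnegative on $G_p$. Set
$$
\mu(r):=r^{-2p}\|T\|(B_r)\ ,\qquad\varepsilon(r):=4^p\sum_{k\geq0}\sigma(2^{-k}r)\ .
$$
The Dini condition gives $\varepsilon(r)\to0$ as $r\to0$. A dyadic decomposition yields
\begin{equation}\label{error}
E(s,r):=\int_{B_r\setminus B_s}\frac{\sigma(|x|)}{|x|^{2p}}\,d\|T\|\leq\varepsilon(r)\sup_{s\leq t\leq r}\mu(t)\ .
\end{equation}
Let $\psi$ be a form which vanishes outside $B_r\setminus B_s$ and satisfies $|\psi|\leq|x|^{-2p}$. Then
\begin{equation}\label{sign}
\begin{aligned}
T(\psi)&\geq-E(s,r)&&\text{if $\psi$ is nonnegative,}\\
|T(\psi)|&\leq E(s,r)&&\text{if $\psi$ vanishes on $G_p$.}
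\end{aligned}
\end{equation}

Let $K$ be the cone of definition \ref{defbdry} and put
$$
X:=\{e^{it}x\ :\ t\in[0,2\pi],\ x\in K\}\ .
$$
This set is closed and invariant under $\C^*$. Since $X\cap B_1$ is a Lipschitz image of $[0,2\pi]\times(K\cap B_1)$, we have
\begin{equation}\label{Xfinite}
\Haus^{2p}(X\cap B_1)<\infty\ .
\end{equation}
We call a complex linear map $z:\C^n\to\C^p$ \emph{admissible} if it has no zero on $X\setminus\{0\}$.

\begin{lemma}\label{proj}
Almost every linear map $z:\C^n\to\C^p$ is admissible. For every $y\notin X$ there is an admissible $z$ with $z(y)=0$.
\end{lemma}

\pf
The compact set $\Sigma=X\cap\partial B_1$ is $\Haus^{2p}$-null, since otherwise its disjoint dilates would contradict (\ref{Xfinite}). Let $\mathcal L$ be either the space of all linear maps $\C^n\to\C^p$ or the subspace of those which vanish at $y$. In the second case note that $\Sigma$ does not meet the line $\C y$. In both cases the evaluation map $\mathcal L\to\C^p$ at $x$ is surjective, uniformly for $x\in\Sigma$.

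Hence, for $x\in\Sigma$, the set of $z$ in the unit ball of $\mathcal L$ which vanish somewhere in $B_t(x)$ has measure at most $Ct^{2p}$. We cover $\Sigma$ by such balls with $\sum t_i^{2p}$ arbitrarily small and find that almost every $z\in\mathcal L$ is admissible.\hfill$\square$

\subsection{A monotonicity formula at the boundary}

Fix a smooth convex function $g$ on $\R$ with $g(t)=\max(1,t)$ for $|t-1|\geq\frac12$. Given an admissible $z$, choose $\delta>0$ such that $|z(x)|^2\geq3\delta|x|^2$ on $X$. On $\C^n\setminus\{0\}$ define
$$
\rho(x):=\delta|x|^2\,g\bigg(\frac{|z(x)|^2}{\delta|x|^2}\bigg)\ .
$$
This function is smooth, positive and homogeneous of degree two. It equals $\delta|x|^2$ near the kernel of $z$, and it equals $|z|^2$ on the open cone
$$
N:=\{|z|^2>2\delta|x|^2\}\ .
$$
By (iii), all points of $\spt\partial T\setminus\{0\}$ close to $0$ lie in $N$.

The tangent lines $t\mapsto at+b$ of $g$ satisfy $a,b\geq0$ and $a+b\geq\frac23$. The function $\rho$ is the maximum of the corresponding Hermitian forms $a|z|^2+b\delta|x|^2$. Therefore $\log\rho$ is plurisubharmonic. Moreover one of these forms touches $\rho$ from below at each point, so
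\begin{equation}\label{levi}
dd^c\rho\geq c\,dd^c|z|^2\ .
\end{equation}

We introduce the dilation invariant forms
$$
\eta:=d^c\log\rho\wedge(dd^c\log\rho)^{p-1}\ ,\qquad\Omega:=d\eta=(dd^c\log\rho)^p\ .
$$
The form $\Omega$ is nonnegative. Let $\chi$ be a smooth nonincreasing function with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_r:=\chi(\rho/r^2)$ and
$$
\varphi:=-d\chi_1\wedge\eta=-\chi'(\rho)\,\rho^{-p}\,d\rho\wedge d^c\rho\wedge(dd^c\rho)^{p-1}\ .
$$
This form is nonnegative and supported in $\{1\leq\rho\leq2\}$. The quantity which replaces the mass ratio is
$$
\Phi(r):=T_r(\varphi)=T(-d\chi_r\wedge\eta)\ .
$$
Testing $\partial T$ with $(\chi_r-\chi_s)\eta$ we obtain, for $0<s<r$,
\begin{equation}\label{mon}
\Phi(r)-\Phi(s)=T\big((\chi_r-\chi_s)\Omega\big)-\partial T\big((\chi_r-\chi_s)\eta\big)\ .
\end{equation}
The last term is small however many scales lie between $s$ and $r$:

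\begin{lemma}\label{bdryterm}
As $r\to0$ we have $\sup_{0<s<r}\big|\partial T\big((\chi_r-\chi_s)\eta\big)\big|\to0$.
\end{lemma}

\pf
Choose $r_0$ such that $\spt\partial T\cap\bar B_{r_0}\subset N\cup\{0\}$. On this set $|z|\geq c_0|x|$ with $c_0=\sqrt{2\delta}$. The integer rectifiable current $z_*(\partial T\res B_{r_0})$ has codimension one in $\C^p$, and it has no boundary in the ball $\{|w|<c_0r_0\}$. In this ball it is therefore the boundary of the $2p$-current defined by an integer valued function $m$ of locally bounded variation.

Let $D=\{|w|<2\}$ and $m_r(w)=m(rw)$. For small $r$ the boundary in $D$ of the current defined by $m_r$ is the projection of $\partial T_r\res B_{r_0/r}$, and only the part inside $B_{2/c_0}$ contributes. By (i) and (ii), the derivatives of the $m_r$ have bounded mass in $D$ and converge weakly there as $r\to0$.

By the Poincar\'e inequality and the compactness theorem for $BV$ functions, every sequence $r_j\to0$ has a subsequence along which $m_{r_j}-k_j$ converges in $L^1(D)$, for suitable integers $k_j$. All limits are integer valued and have the same derivative, so they differ by integer constants. If $m_0$ is one of them, then
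$$
\min_{k\in\mathbf Z}\|m_r-m_0-k\|_{L^1(D)}\to0\qquad\text{as }r\to0\ .
$$
The map $r\mapsto m_r$ is continuous into $L^1(D)$, so the minimizing integer is constant for small $r$. Hence $m_r$ converges in $L^1(D)$ as $r\to0$.

On $N$ we have $\eta=z^*\eta_0$, where $\eta_0=d^c\log|w|^2\wedge(dd^c\log|w|^2)^{p-1}$. The form $\eta_0$ is closed on $\C^p\setminus\{0\}$ and dilation invariant. For small $r$ we conclude that
\begin{align*}
\partial T\big((\chi_r-\chi_s)\eta\big)&=\int m\ d\big[\chi(|w|^2/r^2)-\chi(|w|^2/s^2)\big]\wedge\eta_0\\
&=\int_D(m_r-m_s)\,d\big[\chi(|w|^2)\big]\wedge\eta_0\ .
\end{align*}
This is bounded in absolute value by $C\|m_r-m_s\|_{L^1(D)}$.\hfill$\square$

\medskip
\noindent\textbf{Remark:}\\
Integrality is used in a related way for blow-ups of $BV$ functions in the appendix of \cite{dn}.

\begin{prop}\label{mass}
The function $\mu$ is bounded. For every admissible $z$ the function $\langle\Omega,\vec T\rangle$ is $\|T\|$-integrable.
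\end{prop}

\pf
By lemma \ref{proj} every complex $p$-plane is mapped isomorphically onto $\C^p$ by some admissible map. As $G_p$ is compact, there are finitely many admissible maps $z^i$ with $\sum_i(dd^c|z^i|^2)^p\geq c$ on $G_p$. Let $\rho_i$, $\varphi_i$, $\Phi_i$ be the objects associated with $z^i$. Choose $L>1$ such that each $\chi(\rho_i)$ equals $1$ on $B_{1/L}$ and is supported in $B_L$.

The form $\theta_i=\chi(\rho_i)\,d^c\rho_i\wedge(dd^c\rho_i)^{p-1}$ is smooth away from $0$ and is $O(|x|)$. Its differential
$$
d\theta_i=\chi(\rho_i)(dd^c\rho_i)^p-\rho_i^p\varphi_i
$$
is bounded. Cutting $\theta_i$ off in a small ball $B_t$ changes $T_s(d\theta_i)$ by at most $C\|T_s\|(B_t)$. Letting $t\to0$ we get $T_s(d\theta_i)=\partial T_s(\theta_i)$, which is bounded by (i). The form $(2^p-\rho_i^p)\varphi_i$ is nonnegative, and so
$$
T_s\big(\chi(\rho_i)(dd^c\rho_i)^p\big)\leq2^p\Phi_i(s)+C+C\sigma(Ls)\mu(Ls)\ .
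$$
By (\ref{levi}) the bounded form $\sum_i\chi(\rho_i)(dd^c\rho_i)^p$ is nonnegative, and at points of $B_{1/L}$ it is at least $c$ on $G_p$. Summing over $i$ we obtain
\begin{equation}\label{massflux}
c\,\mu(s/L)\leq2^p\sum_i\Phi_i(s)+C+C\sigma(Ls)\mu(Ls)\ .
\end{equation}
On the other hand (\ref{mon}), (\ref{sign}) and lemma \ref{bdryterm} give, for small $r$ and all $s<r$,
$$
\Phi_i(s)\leq\Phi_i(r)+1+CE(s/L,Lr)\ .
$$

For $0<t\leq Lr$ let $\bar\mu(t)$ be the supremum of $\mu$ on $[t,Lr]$, which is finite. We insert the last inequality and (\ref{error}) into (\ref{massflux}) and find
$$
\mu(t)\leq C_r+C\varepsilon(Lr)\,\bar\mu(t)\qquad\text{for }0<t<r/L\ .
$$
Here $C_r$ depends on $r$ but not on $t$. After enlarging $C_r$, this holds for all $t\leq Lr$. We fix $r$ so small that $C\varepsilon(Lr)\leq\frac12$. Then $\bar\mu(t)\leq2C_r$ for all $t$. Since $T$ has finite mass, $\mu$ is bounded on $(0,\infty)$.

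Now let $z$ be any admissible map. By (\ref{error}) the negative part of $\langle\Omega,\vec T\rangle$ is integrable. The function $\Phi$ is bounded because $\mu$ is. By (\ref{mon}) and lemma \ref{bdryterm}, the integral $T((\chi_r-\chi_s)\Omega)$ stays bounded as $s\to0$. Monotone convergence shows that the positive part is integrable too.\hfill$\square$

\subsection{The structure of the blow-up limits}

Let $\mathcal C$ be the set of all weak limits of sequences $T_{r_j}$ with $r_j\to0$. By proposition \ref{mass}, condition (i) and the Federer--Fleming compactness theorem, every such sequence has a convergent subsequence. The elements of $\mathcal C$ are integral currents with boundary $S$, and (iii) gives $\spt S\subset K$.

\begin{prop}\label{limits}
Let $r_j\to0$ and $T_{r_j}\rightharpoonup R$.
\begin{enumerate}
\item[(a)] $R$ is positive-$(p,p)$ and $\|T_{r_j}\|\rightharpoonup\|R\|$. In $\C^n\setminus K$ the current $R$ is a holomorphic chain with positive coefficients.
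\item[(b)] If $x_j\in\spt T_{r_j}$ and $x_j\to x\notin K$, then $x\in\spt R$.
\item[(c)] $R$ is a cone, and its restriction to $\C^n\setminus X$ is invariant under $\C^*$.
\item[(d)] For $R'\in\mathcal C$ the difference $R'-R$ is a finite integer combination of irreducible cones.
\end{enumerate}
\end{prop}

\pf
(a) Let $f\geq0$ be a test function. Since $\sigma(r)\to0$, we have
$$
\|R\|(f)\leq\lim\|T_{r_j}\|(f)=\lim T_{r_j}(f\omega^p/p!)=R(f\omega^p/p!)\leq\|R\|(f)\ .
$$
Equality holds throughout. The claims follow from Wirtinger's inequality and King's theorem.

(b) By (iii) there is $t_0>0$ such that $B_{t_0}(x_j)$ does not meet $\spt\partial T_{r_j}$ for large $j$. Let $v(t)=\|T_{r_j}\|(B_t(x_j))$, which is positive. For almost every $t<t_0$ the boundary of $A=T_{r_j}\res B_t(x_j)$ has mass at most $v'(t)$. By the isoperimetric inequality it bounds a compactly supported current $A'$ of mass at most $Cv'(t)^{2p/(2p-1)}$. Since $\omega^p$ is exact, for large $j$ we get
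$$
\tfrac12v(t)\leq A(\omega^p/p!)=A'(\omega^p/p!)\leq Cv'(t)^{2p/(2p-1)}\ .
$$
Hence $v(t)\geq ct^{2p}$ for $t<t_0$. The convergence of the mass measures gives $x\in\spt R$.

(c) We first show that
\begin{equation}\label{radial}
x\wedge\vec R(x)=0\qquad\text{for $\|R\|$-a.e. }x\ .
\end{equation}
Let $y\notin X$ and choose an admissible $z$ with $z(y)=0$. Near $y$ we then have $\Omega=(dd^c\log|x|^2)^p$. The form $dd^c\log|x|^2$ is semipositive with kernel $\C x$. So $\Omega$ vanishes on a complex $p$-plane at $x$ only if the plane contains $x$. For a test function $f\geq0$ supported near $y$, the integrability in proposition \ref{mass} gives
$$
R(f\Omega)=\lim T\big(f(x/r_j)\,\Omega\big)=0\ .
$$
This proves (\ref{radial}) outside $X$.

Suppose that (\ref{radial}) fails on a subset of $X$ of positive measure. Then there is a set $F\subset X$ with $\Haus^{2p}(F)>0$ which lies in a $2p$-dimensional $C^1$-submanifold, and at whose points the vector $x$ is not tangent to this submanifold. By the area formula the image of $(1,2)\times F$ under $(t,x)\mapsto tx$ has positive $\Haus^{2p+1}$-measure. But this image lies in $X$, which contradicts (\ref{Xfinite}).

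With $h(t,x)=tx$ and $\lambda>1$ the homotopy formula reads
$$
h(\lambda,\cdot)_*R-R=\partial h_*([1,\lambda]\times R)+h_*([1,\lambda]\times S)\ .
$$
The first term on the right vanishes by (\ref{radial}). The second is a rectifiable $2p$-current supported in the $\Haus^{2p}$-null set $K$, so it vanishes as well. Thus $R$ is a cone. As the tangent planes of $R$ are complex, we also have $ix\wedge\vec R(x)=0$. In the invariant open set $\C^n\setminus X$ the current $R$ has no boundary, and the homotopy formula for $(t,x)\mapsto e^{it}x$ shows that it is invariant there under rotations.

(d) The current $R'-R$ is closed and its tangent planes are complex. By (a) its support is $\Haus^{2p+1}$-null. By the theorem of Harvey and Shiffman it is a holomorphic chain. It is invariant under the connected group of real dilations, and hence so is each of its components. The components therefore contain $0$ and are finite in number. By analytic continuation they are invariant under $\C^*$.\hfill$\square$

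\subsection{Conserved fluxes away from the boundary}

The currents $T_r$ and the elements of $\mathcal C$ have uniformly bounded mass in each ball. Weak convergence on this family is therefore induced by a metric, which we denote by $\mathbf d$. The curve $r\mapsto T_r$ is continuous for $\mathbf d$. The next lemma says that, as long as this curve stays near a limit $R$, the smooth pieces of $R$ outside $X$ cannot move.

\begin{lemma}\label{flux}
Let $R\in\mathcal C$ and let $y$ be a regular point of the analytic set $\spt R\setminus X$. There are a neighborhood $W$ of $y$ and $\delta_0>0$ with the following property. If $0<s_j<r_j\to0$,
$$
T_{r_j}\rightharpoonup R\ ,\qquad T_{s_j}\rightharpoonup R'\ ,\qquad\mathbf d(T_t,R)\leq\delta_0\quad\text{for all }t\in[s_j,r_j]\ ,
$$
then $R'=R$ in $W$.
\end{lemma}

\pf
The tangent plane of $\spt R$ at $y$ contains $y$. Choose complex linear coordinates such that $y=(1,0,\ldots,0)$ and this plane is $\{x_{p+1}=\ldots=x_n=0\}$. On $\{x_1\neq0\}$ we use the coordinates
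$$
x_1\ ,\qquad u=(x_2,\ldots,x_p)/x_1\ ,\qquad v=(x_{p+1},\ldots,x_n)/x_1\ .
$$
For $p=1$ the variable $u$ is absent. Near the orbit $\C^*y$ the support of $R$ is given by expressing $v$ as a holomorphic function of $u$ which vanishes at $0$. We can therefore choose first $b>0$ and then $a>0$ so small that the set $\{x_1\neq0,\ |u|\leq a,\ |v|\leq b\}$ is disjoint from $X$ and meets $\spt R$ only where $|v|<b/3$. Put
\begin{align*}
W&:=\{x_1\neq0,\ |u|<a,\ |v|<b\}\ ,\\
Z&:=\{1\leq|x_1|^2\leq2,\ |u|\leq a,\ b/3\leq|v|\leq b\}\ .
\end{align*}
The compact set $Z$ is disjoint from $X\cup\spt R$. By proposition \ref{limits}(b) there is $\delta_0>0$ such that
\begin{equation}\label{avoid}
\spt T_t\cap Z=\emptyset\qquad\text{whenever }t\leq\delta_0\text{ and }\mathbf d(T_t,R)\leq\delta_0\ .
\end{equation}

Let $\kappa(v)$ be a cut-off function which equals $1$ for $|v|\leq b/2$ and is supported in $\{|v|<b\}$. Let $f(u)$ be a test function on $\{|u|<a\}$ and let $h(v)$ be a holomorphic polynomial. Writing $\vol_u$ for the Euclidean volume form in $u$, we set
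$$
\beta:=h(v)\,\kappa(v)\,f(u)\,\frac{dx_1}{x_1}\wedge\vol_u\ ,\qquad\Psi(A):=A\big(-d[\chi(|x_1|^2)]\wedge\beta\big)\ .
$$
The form $\beta$ is smooth on $\C^n\setminus\{0\}$ and dilation invariant. On its support $|x_1|$ is comparable to $|x|$, and by (iii) this support does not meet $\spt\partial T$ in a punctured neighborhood of $0$. As in (\ref{mon}) we obtain, for large $j$,
$$
\Psi(T_{r_j})-\Psi(T_{s_j})=T\Big(\big[\chi(|x_1|^2/r_j^2)-\chi(|x_1|^2/s_j^2)\big]\,d\beta\Big)\ .
$$

We apply (\ref{avoid}) for all $t\in[s_j,r_j]$. It shows that only points with $|v|<b/3$ contribute to the right-hand side. At these points
$$
d\beta=f\,dh\wedge\frac{dx_1}{x_1}\wedge\vol_u\ .
$$
This form has type $(p+1,p-1)$, so it vanishes on $G_p$. By (\ref{sign}), (\ref{error}) and proposition \ref{mass}, the right-hand side is at most $C\varepsilon(Cr_j)$ in absolute value. Therefore
\begin{equation}\label{equalflux}
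\Psi(R')=\Psi(R)\qquad\text{for all }f\text{ and }h\ .
\end{equation}

It remains to see that these numbers determine the current in $W$. By proposition \ref{limits}(a) and (c), in $W$ we have $R'=[\C^*]\times Y'$, where $Y'$ is a positive holomorphic $(p-1)$-chain in $\{|u|<a,\ |v|<b\}$. By (\ref{avoid}) the current $R'$ vanishes in the interior of $Z$, so $Y'$ is supported in $\{|v|\leq b/3\}$. Its projection to $\{|u|<a\}$ is thus proper, and hence a finite branched covering. For almost every $u$ the fiber, counted with multiplicities, is a finite sum $\nu'_u$ of Dirac masses. Integrating in $x_1$ first, we find
$$
\Psi(R')=2\pi i\int f(u)\,\langle\nu'_u,h\rangle\,\vol_u\ .
$$
The same formula holds for $R$, with fibers $\nu_u$. By (\ref{equalflux}), for almost every $u$ the measures $\nu_u$ and $\nu'_u$ agree on all monomials in $v$. Polynomials take arbitrary values on a finite set, so $\nu_u=\nu'_u$. Hence $R'=R$ in $W$.\hfill$\square$

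\subsection{Uniqueness of the tangent cone}

By (\ref{Xfinite}) only finitely many irreducible cones are contained in $X$. Call them $Y_1,\ldots,Y_k$, with $k\geq0$, and let $Y$ be their union. For $R\in\mathcal C$ set
$$
\ell(R):=a_p^{-1}\|R\|(Y\cap B_1)\geq0\ .
$$
Let $R,R'\in\mathcal C$ and write $R'-R=\sum n_j[V_j]$ as in proposition \ref{limits}(d). Integrating $\omega^p/p!$ over $Y\cap B_1$ gives
\begin{equation}\label{ell}
\ell(R')-\ell(R)=\sum_{V_j\subset X}n_j\deg V_j\in\mathbf Z\ .
\end{equation}
So $\ell$ attains its minimum on $\mathcal C$. We fix a minimizer $R$ and show that $T_r\rightharpoonup R$.

The set $X\cup\spt R$ has finite $\Haus^{2p}$-measure in $B_1$. Hence only finitely many irreducible cones are contained in $\spt R$. On each of them which is not contained in $X$ we choose a regular point of $\spt R\setminus X$. Let $\delta_0$ be a constant for which lemma \ref{flux} holds at all the chosen points.

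Suppose that $\delta_1:=\limsup_{r\to0}\mathbf d(T_r,R)$ is positive, and let $0<\delta<\min(\delta_0,\delta_1)$. Take $r_j\to0$ with $T_{r_j}\rightharpoonup R$. For large $j$ there is a largest $s_j<r_j$ with $\mathbf d(T_{s_j},R)=\delta$. Along a subsequence $T_{s_j}$ converges to some $R_\delta\in\mathcal C$ with $\mathbf d(R_\delta,R)=\delta$. By lemma \ref{flux}, $R_\delta$ coincides with $R$ near each chosen point. Write
$$
R_\delta-R=D_+-D_-\ ,
$$
where $D_\pm$ are sums of irreducible cones with positive coefficients and without a common component. We claim that for small $\delta$ both are supported in $Y$.

Since $R_\delta$ is positive, each component of $D_-$ is contained in $\spt R$. If such a component were not contained in $X$, it would pass through one of the chosen points, near which $R_\delta-R$ vanishes. So $D_-$ is supported in $Y$.

For a fixed radial test function $f\geq0$, not identically zero, we have
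$$
(R_\delta-R)(f\omega^p)=c_f\,(\deg D_+-\deg D_-)\ ,\qquad c_f>0\ .
$$
The left-hand side tends to $0$ with $\delta$, and degrees are integers. So $\deg D_+=\deg D_-$ for small $\delta$. On the other hand $\ell(R_\delta)\geq\ell(R)$. By (\ref{ell}), the part of $D_+$ which lies in $Y$ has degree at least $\deg D_-$. It is therefore all of $D_+$, and the claim is proved.

Thus for small $\delta$ the current $R_\delta-R$ is a nonzero integer combination of $[Y_1],\ldots,[Y_k]$. These currents are linearly independent, so such combinations cannot converge weakly to zero. This contradicts $\mathbf d(R_\delta,R)=\delta\to0$.

Hence $\mathcal C=\{R\}$. The other assertions of theorem \ref{main} follow from proposition \ref{limits}(a) and (c), since a cone gives no mass to $\partial B_1$.\hfill$\square$

\section{Proofs of theorems \ref{cone} and \ref{rate}}\label{secrest}

\subsection{Proof of theorem \ref{cone}}

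Let $K=T_0\Gamma$. Then $\partial T$ has the tangent cone $Q[K]$ at $0$. Theorem \ref{main} gives a unique tangent cone $T_\infty$, and $\partial T_\infty=Q[K]$.

Let $P$ be the complex span of $K$. Its dimension is at least $p$. If it were larger, there would be $p+1$ complex linear forms whose restrictions to $K$ are independent over $\C$. We complete them to a basis of the complexified dual of $K$ by some of the forms $dx_j$, $d\bar x_j$, and let $\psi$ be the wedge product of the resulting $2p-1$ forms. Then $\psi$ does not vanish on $K$. But $df\wedge\psi$ vanishes on $G_p$ for every test function $f$, since it has $p+1$ factors of type $(1,0)$. So
$$
Q\int_Kf\psi=T_\infty(df\wedge\psi)=0
$$
for all $f$, which is a contradiction. Hence $P$ is a complex $p$-plane.

The current $T_\infty-Q[H]$ is a closed cone with complex tangent planes and $\Haus^{2p+1}$-null support. As in proposition \ref{limits}(d), it is a finite sum $\sum n_j[V_j]$ of irreducible cones. If $V_j\neq P$, then $n_j$ is the multiplicity of $T_\infty$ on $V_j$. If $V_j=P$, it is the multiplicity of $T_\infty$ on $P\setminus H$. In both cases $n_j\geq0$, and $\Theta=Q/2+\sum n_j\deg V_j$.\hfill$\square$

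\subsection{Obtaining a rate of convergence}\label{secrate}

We now prove theorem \ref{rate}. We close $T$ up to a cycle and compare its fibers under a linear projection with those of the tangent cone. The comparison uses symmetric functions of the fibers, as in \cite{hs} and \cite{hl75}. We need the \L ojasiewicz inequality \cite[Corollary 2.6.7]{bcr}: if $F,G$ are continuous semialgebraic functions on a compact semialgebraic set and $G$ vanishes wherever $F$ does, then $|G|\leq C|F|^\kappa$ for some $\kappa\in(0,1]$. We also need a pointwise estimate of the type introduced by A.~Calder\'on and A.~Zygmund \cite{cz}.

\begin{lemma}\label{taylor}
Let $m\geq1$ be an integer and let $0<\alpha<1$. Let $s$ be an integrable function near $0\in\C^p$ such that $\bar\partial s$ is a measure whose mass in $B_r$ is $O(r^{2p+m-1+\alpha})$. Then there is a polynomial $q(w,\bar w)$ of degree at most $m$ with $\int_{B_r}|s-q|=O(r^{2p+m+\alpha})$.
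\end{lemma}

\pf
After multiplication by a cut-off function we may assume that $s$ has compact support. Let $\tau=\bar\partial s$. Then $s=k*\tau$, where the Bochner--Martinelli kernel $k$ is homogeneous of degree $1-2p$ and smooth away from $0$. Let $k_m(w,\xi)$ be the Taylor polynomial of degree $m$ of $w\mapsto k(w-\xi)$ at $w=0$. For $0\leq j\leq m$ a dyadic decomposition gives
$$
\int_{B_{2r}}|\xi|^{1-2p-j}\,d|\tau|\leq Cr^{m-j+\alpha}\ ,\qquad
\int_{\C^p\setminus B_{2r}}|\xi|^{-2p-m}\,d|\tau|\leq Cr^{\alpha-1}\ .
$$
In particular $q(w)=\int k_m(w,\xi)\,d\tau(\xi)$ is well defined.

Let $|w|<r$. For $|\xi|\geq2r$ we have $|k(w-\xi)-k_m(w,\xi)|\leq Cr^{m+1}|\xi|^{-2p-m}$. For $|\xi|<2r$ the mean of $|k(w-\xi)|$ over $w\in B_r$ is at most $Cr^{1-2p}$, and $|k_m(w,\xi)|\leq C\sum_{j\leq m}r^j|\xi|^{1-2p-j}$. Integrating these bounds against $|\tau|$ shows that the mean of $|s-q|$ over $B_r$ is $O(r^{m+\alpha})$.\hfill$\square$

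\medskip
\noindent\textbf{Proof of theorem \ref{rate}:}\\
Let $e\in P$ be the outer unit normal of $H$. Near $0$ the set $\Lambda=\{y+te:y\in\Gamma,\ t\geq0\}$ is a $C^{1,\alpha}$-manifold with boundary. We orient it like $P$, so that $\partial[\Lambda]=-[\Gamma]$ near $0$. Its tangent plane at $x$ is within $C|x|^\alpha$ of $P$, and for $\psi$ supported in $B_2$ we have
\begin{equation}\label{collar}
\big|[\Lambda]_r(\psi)-[P\setminus H](\psi)\big|\leq Cr^\alpha\|\psi\|_{C^1}\ .
\end{equation}
The current $A=T+Q[\Lambda]$ has no boundary near $0$, and it is Dini complex with modulus $Cr^\alpha$. Its tangent cone is $A_\infty=Q[P]+\sum n_j[V_j]$.

Let $z:\C^n\to\C^p$ be a linear map with no zero on $\spt A_\infty\setminus\{0\}$. Almost every linear map has this property. We apply proposition \ref{limits}(b) to $A$, with $K=\{0\}$. After restricting $A$ to a small ball, it gives a constant $L$ such that $|x|\leq L|z(x)|$ on $\spt A\cup\spt A_\infty$.

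For almost every small $w$, the slices of $A$ and $A_\infty$ by $z$ at $w$ are finite integer combinations of Dirac masses. We call them $\nu_w$ and $\nu^\infty_w$. The measure $\nu^\infty_w$ is positive and has a constant total mass $d$. By the constancy theorem $\langle\nu_w,1\rangle$ is constant as well, and it equals $d$ because $A_r\rightharpoonup A_\infty$. Let $\vol$ be the volume form of $\C^p$. Since $z^*\vol$ is nonnegative, the area formula shows that the negative part $\nu_w^-$ satisfies
\begin{equation}\label{negative}
\int_{|w|<r}\langle\nu_w^-,1\rangle\,dw=\int_{\{|z|<r\}}\langle z^*\vol,\vec A\rangle^-\,d\|A\|\leq Cr^{2p+\alpha}\ .
\end{equation}

For a holomorphic monomial $h$ on $\C^n$ of degree $m\in\{1,\ldots,d\}$ put $s_h(w)=\langle\nu_w-\nu_w^\infty,h\rangle$. If $\phi$ is a test form of type $(p,p-1)$ supported near $0\in\C^p$, then
$$
\int s_h\,\bar\partial\phi=(A-A_\infty)(h\,z^*d\phi)=-(A-A_\infty)(dh\wedge z^*\phi)\ .
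$$
The form $dh\wedge z^*\phi$ vanishes on $G_p$. Hence $\bar\partial s_h$ is a measure whose mass in $B_r$ is $O(r^{2p+m-1+\alpha})$, and lemma \ref{taylor} applies. The convergence $A_r\rightharpoonup A_\infty$ implies that $r^{-m}s_h(r\,\cdot)$ tends weakly to $0$. So the polynomial $q$ of the lemma is zero.

Let $\nu^r_w$ be the slices of $A_r$, and let $D\subset\C^p$ be a ball centered at $0$ which contains $z(B_2)$. We have shown that
\begin{equation}\label{moments}
\int_D\ \sum_{1\leq\deg h\leq d}\big|\langle\nu^r_w-\nu^\infty_w,h\rangle\big|\,dw\leq Cr^\alpha\ .
\end{equation}

If $\nu^r_w$ has no negative part, then $\nu^r_w$ and $\nu_w^\infty$ are unordered $d$-tuples of points in a fixed ball. Two such tuples coincide if they have the same moments of degree at most $d$. To see this, apply Newton's identities to a linear form which separates their points. By the \L ojasiewicz inequality the points of the two tuples can be matched, with distances bounded by a constant times the $\kappa$-th power of the integrand in (\ref{moments}).

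If $\nu_w^r$ has a negative part, then the total variation of $\nu^r_w-\nu^\infty_w$ is at most $2d+2$ times the mass of this negative part. We combine the two cases, using (\ref{negative}), (\ref{moments}) and H\"older's inequality. For every $C^1$-function $f$ supported in $B_2$ this gives
$$
\big|(A_r-A_\infty)(f\,z^*\vol)\big|\leq\int_D\big|\langle\nu^r_w-\nu^\infty_w,f\rangle\big|\,dw\leq Cr^{\alpha\kappa}\|f\|_{C^1}\ .
$$

As $z$ ranges over a dense set of linear maps, the forms $z^*\vol$ span the space of constant $(p,p)$-forms. Finitely many of them are therefore a basis. On forms of any other type $A_\infty$ vanishes and $A_r$ is $O(r^\alpha)$. Together with (\ref{collar}) this proves the first estimate of the theorem, with some exponent $\gamma_1\in(0,\alpha]$.

For the second estimate take $\psi=f\omega^p/p!$, where $f$ approximates the characteristic function of $B_1$ from above or from below within a shell of width $t$. This gives
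$$
\big|\,\|T_r\|(B_1)-a_p\Theta\,\big|\leq C\big(t+r^{\gamma_1}/t+r^\alpha\big)\ .
$$
We choose $t=r^{\gamma_1/2}$ and $\gamma=\gamma_1/2$.\hfill$\square$

\subsection{Two examples}\label{examples}

Condition (ii) of definition \ref{defbdry} is necessary for the convergence of $T_r$. Our first example shows that (iii) cannot be omitted, even for a holomorphic curve in $\C^2$ and $S=0$.

\medskip
\noindent\textbf{Example 1:}\\
Let $\zeta_k=4^{-k}$ for $k\geq1$. Choose real numbers $c_k\to0$ with $0<|c_k|\leq\frac18$ whose partial sums $\lambda_j=\sum_{k\leq j}c_k$ are bounded but do not converge. Let $U$ be the punctured unit disc with the closed discs of center $\zeta_k$ and radius $|c_k|^{1/3}\zeta_k$ removed. Put
$$
G(\zeta)=\sum_{k\geq1}\frac{c_k\zeta_k}{\zeta_k-\zeta}\ .
$$
On $U\cap\{\zeta_{j+1}\leq|\zeta|\leq\zeta_j\}$ a termwise estimate gives
$$
|G(\zeta)-\lambda_j|+|\zeta G'(\zeta)|\leq C\sum_k4^{-|k-j|}|c_k|^{1/3}\ ,
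$$
and the right-hand side tends to $0$ as $j\to\infty$. Let $T$ be the graph of $\zeta G(\zeta)$ over $U$. It is a positive-$(1,1)$ integral current with $\|\partial T\|(B_r)=o(r)$, so (i) and (ii) hold with $S=0$. But the line $\{x_2=\lambda x_1\}$ is a tangent cone at $0$ for every limit point $\lambda$ of the sequence $\lambda_j$.

\medskip
The second example shows that theorem \ref{cone} depends on the complex structure and does not follow from minimality.

\medskip
\noindent\textbf{Example 2:}\\
On a small half-disc $\{\zeta=s+it:t\geq0,\ |\zeta|<r_0\}$ let $G(\zeta)=\frac1{10}\sin\log\log(i/\zeta)$. As $\zeta\to0$ we have $\mathrm{Im}\,G\to0$ and $\mathrm{Re}\,G=\frac1{10}\sin\log\log(1/|\zeta|)+o(1)$. The Weierstrass formula
$$
F(\zeta)=\mathrm{Re}\int_0^\zeta\big(\sqrt{1+G^2},\,-i,\,-iG\big)\,d\zeta
$$
defines a minimal surface in $\R^3$ with $F_2=t$ and
$$
\partial_sF=\big(\mathrm{Re}\sqrt{1+G^2},\,0,\,\mathrm{Im}\,G\big)\ ,\qquad
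\partial_tF=\big(-\mathrm{Im}\sqrt{1+G^2},\,1,\,\mathrm{Re}\,G\big)\ .
$$
Over a small half-disc in $\{x_2\geq0\}$ this surface is the graph of a Lipschitz solution $u$ of the minimal surface equation. The domain is convex, so the graph is area-minimizing. As $x\to0$ we have
$$
\partial_1u\to0\ ,\qquad\partial_2u=\tfrac1{10}\sin\log\log(1/|x|)+o(1)\ .
$$
Hence the boundary is a $C^1$-curve near $0$, while every half-plane $\{x_3=\lambda x_2,\ x_2\geq0\}$ with $|\lambda|\leq\frac1{10}$ is a tangent cone at $0$.

\end{document}
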